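\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Rank-finiteness for tame fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
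We prove rank-finiteness for a class of fusion categories that need not be braided, pivotal or weakly integral. The hypothesis concerns only the primes that ramify in the field generated by the dimensions of objects: enough of them must fail to divide the global dimension. The field may be any fixed number field, and it may vary when the relevant ramification indices are at most three.
\end{abstract}
\maketitle

\section{Introduction}

Ostrik asked in \cite{O1} whether only finitely many fusion categories have a given rank. The answer is positive in rank $2$ \cite{O1}, and for pivotal categories in ranks $3$ and $4$ \cite{O3,DPP}. Two methods apply in arbitrary rank. Landau's argument settles the weakly integral case \cite{ENO}. The finiteness theorem for $S$-unit equations settles the modular case \cite{BNRW}, from which Jones, Morrison, Nikshych and Rowell deduced the $G$-crossed braided case \cite{JMNR}. The first method needs the formal codegrees to be rational integers. The second needs a bound on the primes dividing the norm of the global dimension, and this bound comes from the braiding. The purpose of this paper is to prove rank-finiteness in a setting where neither condition is available.

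Let $K_\C$ be the field generated by the dimensions of the objects of a fusion category $\C$. We call $\C$ \emph{tame} if $\Gal(K_\C/\QQ)$ is generated by the inertia groups of the odd primes that do not divide $\dim(\C)$. For example, a spherical category is tame whenever its dimension is not divisible by any prime ramified in $K_\C$. Nothing is assumed about the unramified primes. The even parts of the Haagerup, Asaeda--Haagerup and extended Haagerup subfactors are all tame. We show that \emph{there are finitely many tame fusion categories of any given rank and dimension field} (Theorem~\ref{main fixed}). The field may vary if the inertia groups in question have order at most $3$, and ramified primes that are large compared with the rank then need no hypothesis at all (Theorem~\ref{main varying}). In particular, there are finitely many pseudo-unitary categories of a given rank whose dimension has prime degree over $\QQ$ and is not divisible by every prime ramified in the field it generates. We do not answer Ostrik's question in general; Remark~\ref{limit} indicates what is left.

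The main difficulty is that, in a sequence of categories, a formal codegree $f$ may stay bounded while one of its Galois conjugates tends to infinity. Landau's argument for the equation $\sum 1/f=1$ then breaks down. We do not rule this behavior out term by term. Instead we show that in the tame case the limit of such a term $1/f$ is an algebraic number \emph{of trace zero}. Since formal codegrees are totally positive, this turns out to be incompatible with the equation.

The trace-zero property comes from the modular representation of the Drinfeld center, studied one prime at a time. Section~\ref{sec local} collects two tools. The first is an analogue of Frobenius' theorem on the solutions of $g^n=1$ in a finite group. It rests on the congruence for rotation operators that underlies the Cauchy theorems of \cite{KSZ,BNRW}. The second is an estimate at large primes. It is a variant of Schopieray's bound \cite{S} on character sums over the conjugates of $1/\dim(\C)$, which is the closest earlier work. Section~\ref{sec ramified} analyzes a ramified prime that does not divide the dimension, in the spirit of Brauer's theory of blocks of defect one. The finiteness theorems are proved in Section~\ref{sec finite}.

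\section{Preliminaries}

All categories are over $\mathbb{C}$; our general references are \cite{EGNO,ENO}. An integer $\ell$ \emph{divides} an algebraic integer $\alpha$ if $\alpha/\ell$ is an algebraic integer. Valuations above a prime $\ell$ are normalized by $v(\ell)=1$. By Ocneanu rigidity \cite{ENO}, only finitely many fusion categories have Frobenius--Perron dimension below a given bound.

For a simple object $X$ of a fusion category, let $|X|$ be the positive square root of its squared norm. If the category is spherical, then $|X|=\pm\dim(X)$.

\begin{definition}
The \emph{dimension field} $K_\C$ of a fusion category $\C$ is the field generated by the numbers $|X|$. A prime is \emph{good} for $\C$ if it is odd and does not divide $\dim(\C)$. The category $\C$ is \emph{tame} if the inertia groups of the good primes generate $\Gal(K_\C/\QQ)$.
\end{definition}

The sphericalization of $\C$ \cite[Remark 3.1]{ENO} has twice the rank, twice the global dimension and twice the Frobenius--Perron dimension of $\C$. Its simple objects have dimensions $\pm|X|$. So it has the same dimension field and the same good primes as $\C$.

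\begin{example}
The even parts of the Haagerup and Asaeda--Haagerup subfactors have dimensions $(39+9\sqrt{13})/2$ and $136+32\sqrt{17}$. For the extended Haagerup subfactor the dimension field is the cubic subfield of $\QQ(\zeta_{13})$, and the dimension has norm $5^3\cdot13^2$. In each case the unique ramified prime is good. These categories remain tame after taking the Deligne product with any integral fusion category whose dimension is prime to that prime.
\end{example}

From now until the end of Section~\ref{sec ramified}, $\C$ is a spherical fusion category of rank at most $r$. We write $D=\dim(\C)$ and $K=K_\C$; the number $D$ is totally positive. Let $V$ be the complexified Grothendieck ring of $\Z(\C)$, with the Hermitian product for which the simple objects are orthonormal. Let $M_y$ denote multiplication by $y\in V$. Let $t=\diag(\theta_Z)$ be the matrix of twists, $N$ its order, and $s$ the $S$-matrix of $\Z(\C)$ divided by $D$. We put
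\[
w=s\be=\sum_Z x_Z\,Z,\qquad x_Z=\dim(Z)/D\neq0 .
\]
We use the following known facts.

\begin{enumerate}
\item[(F1)] The matrix $s$ is symmetric and unitary, $s^2$ is the duality permutation, and $(st)^3=s^2$. The operators $M_y$ are exactly the matrices $s\Delta s^{-1}$ with $\Delta$ diagonal. The numbers $Ds_{YZ}$, $s_{YZ}/x_Z$ and $1/x_Z$ are algebraic integers. See \cite[Chapter 8]{EGNO} and \cite[Section 1]{DLN}.

\item[(F2)] The assignment $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto s$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto t$ defines a representation $\rho$ of $SL_2(\ZZ/N)$ over $\QQ(\zeta_N)$ \cite[Theorems 6.7 and 7.1]{NS}. For $a\in(\ZZ/N)^\times$ let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$. Then $g_a=\rho(\diag(a,a^{-1}))$ is a signed permutation matrix, and $\sigma_a(s)=g_as$ \cite[Theorem II]{DLN}.

\item[(F3)] There are simple objects $E_1,\dots,E_m$ of $\Z(\C)$, not necessarily distinct, such that $m\le r$ and
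\[
x_{E_1}+\dots+x_{E_m}=1 .
\]
The numbers $1/x_{E_i}$ are the formal codegrees of $\C$. They are totally positive, and one of them is $\FPdim(\C)$. See \cite[Proposition 2.10 and Theorem 2.13]{O3}.
\end{enumerate}

Note that $g_as=sg_a^{-1}$ and $g_atg_a^{-1}=t^{a^2}$. Checking on the two generators, we also get
\begin{equation}\label{galois}
\sigma_a(\rho(\gamma))=\rho(\delta\gamma\delta^{-1}),\qquad \delta=\diag(a,1).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The field $K$ is generated by the numbers $x_Z$. It is a real subfield of $\QQ(\zeta_N)$ of degree at most $r$.
\item[(b)] We have $\sigma_a(w)=g_aw=sg_a^{-1}\be$. Every conjugate of $x_Z$ equals $\pm x_{Z'}$ for some $Z'$ whose twist has the same order as $\theta_Z$. The quotient $\sigma_a(x_Z)/x_Z$ is a unit.
\item[(c)] If $\sigma_a$ fixes $K$, then $g_a\be=\be$. Otherwise $g_a\be$ is orthogonal to $\be$.
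\item[(d)] If a prime $\ell$ does not divide $D$, then $v(D)<1$ for every valuation $v$ above $\ell$, and the ramification index of $\ell$ in $K$ divides $\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $x_Z\in K$. Conversely, $D=1/x_\be$, and the object of $\Z(\C)$ induced from $X\in\C$ has dimension $D\dim(X)$. The conjugates of $\dim$ are $[K:\QQ]$ distinct characters of the Grothendieck ring of $\C$, so $[K:\QQ]\le r$.

(b) The first two assertions follow from (F2). Since $g_a^{-1}\be=\pm Y$ for a simple object $Y$, the quotient $\sigma_a(x_Z)/x_Z=\pm s_{ZY}/x_Z$ is an algebraic integer. Its inverse is conjugate to $\sigma_a^{-1}(x_Z)/x_Z$, which is an algebraic integer for the same reason.

(c) By (b), $g_a\be=\pm\be$ if and only if $\sigma_a(w)=\pm w$. The minus sign is impossible because $x_\be$ is totally positive.

(d) By (b) with $Z=\be$, the ideal $(D)$ is Galois stable. This gives the first assertion. The orthogonality of the conjugates of the character $\dim$ gives
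\[
\sum_X\dim(X)\,\Tr_{K/\QQ}\big(\alpha\dim(X)/D\big)=\alpha\qquad(\alpha\in K),
\]
where $X$ runs over the simple objects of $\C$. If $\mathfrak d$ is the different of $K$, it follows that $D\mathfrak d^{-1}$ is an integral ideal. A wildly ramified prime divides $\mathfrak d$, hence divides $D$. So $\ell$ is at most tamely ramified in the abelian field $K$, and its index divides $\ell-1$.
\end{proof}

In particular, for spherical categories a ramified prime that does not divide the dimension is automatically odd. The inertia groups of all primes always generate $\Gal(K/\QQ)$, so $\C$ is tame if no ramified prime divides $D$.

\section{Local factors of the modular representation}\label{sec local}

In this section we split $\rho$ at a prime $\ell$ and prove two general facts about the factors.

Write $N=N_\ell N'$, where $N_\ell$ is a power of $\ell$ and $N'$ is prime to $\ell$. Then $SL_2(\ZZ/N)=G_\ell\times G'$, and accordingly $s=s_\ell s'$ and $t=t_\ell t'$. The diagonal entries of $t_\ell$ and $t'$ are the $\ell$-parts and the prime-to-$\ell$ parts of the twists. Let $\Pi_\zeta$ be the projection onto the $\zeta$-eigenspace of $t_\ell$, and put $\Pi=\Pi_1$. A simple object $Z$ is \emph{$\ell$-twisted} if $\ell$ divides the order of $\theta_Z$, that is, if $\Pi Z=0$.

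The inertia group at $\ell$ is $I_\ell=\{a: a\equiv1 \bmod N'\}$, which we identify with $(\ZZ/N_\ell)^\times$. For $a\in I_\ell$ the matrix $g_a$ lies in $\rho(G_\ell)$ and commutes with $\Pi$. By \eqref{galois}, $\rho(G_\ell)$ has entries in $\QQ(\zeta_{N_\ell})$, $\rho(G')$ has entries in $\QQ(\zeta_{N'})$, and $\sigma_a(s_\ell)=g_as_\ell$ for $a\in I_\ell$. For $j\in I_\ell$, a multiplication of $2\times2$ matrices gives $s_\ell^{-1}t_\ell^js_\ell=t_\ell^{-1/j}s_\ell\, g_{-j}\,t_\ell^{-1/j}$. Therefore
\begin{equation}\label{bruhat}
\Pi\, s_\ell^{-1}t_\ell^{\,j}s_\ell\,\Pi=\Pi\, s_\ell\, g_{-j}\,\Pi\qquad(j\in I_\ell).
\end{equation}

\begin{proposition}\label{integral}
The entries of $\rho(\gamma)$, $\gamma\in G'$, are integral at every prime above $\ell$. Consequently, the entries of $s_\ell$ are integral at every prime not above $\ell$.
\end{proposition}

\begin{proof}
We use the generalized Frobenius--Schur indicators of \cite[Sections 2 and 5]{NS} (see also \cite{BJT}) for the modular category $\mathcal B=\Z(\C)$, whose center is $\mathcal B\boxtimes\mathcal B^{\mathrm{rev}}$. For simple $Z,X\in\mathcal B$ and $m\ge1$ there is a rotation operator $R$ on $\Hom(Z,X^{\otimes m})$ such that $R^m=\theta_Z^{-1}$ and
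\[
\Tr(R)=\sum_{U,Y}s_{ZU}\,s_{Y\be}\,(\theta_U/\theta_Y)^m\dim\Hom(U\otimes Y,X).
\]
The right-hand side is the $Z$-coordinate of $st^mM_Xt^{-m}s\be$.

Choose $m$ to be a power of $\ell$ with $N_\ell\mid m$ and $m\equiv1\bmod N'$. Then $t^m=t'$. Define a linear map $\psi:V\to V$ by
\[
\psi(y)=t's\,t'M_y\,t'^{-1}s\be .
\]
The $Z$-coordinate of $\psi(X)$ is the trace of $t'_{ZZ}R$. The $m$-th power of this operator is the scalar $t'_{ZZ}/\theta_Z$, so its eigenvalues are roots of unity of $\ell$-power order. Hence its trace is an algebraic integer congruent to $\dim\Hom(Z,X^{\otimes m})$ modulo every prime above $\ell$.

Let $\mathcal O$ be the localization of $\ZZ[\zeta_N]$ at a prime above $\ell$, with uniformizer $\pi$. Let $\Lambda\subset V$ be the $\mathcal O$-span of the simple objects. The $m$-th power map is additive on $\Lambda/\pi\Lambda$ and is the identity on $\mathcal O/\pi$. We conclude that $\psi(\Lambda)\subset\Lambda$ and
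\begin{equation}\label{frob}
\psi(y)\equiv y^m \pmod{\pi\Lambda}\qquad (y\in\Lambda).
\end{equation}

Let $P$ be an eigenprojection of $t'$. By (F1) we have $sPs^{-1}=M_\epsilon$ for an idempotent $\epsilon$ with coordinates in $\QQ(\zeta_N)$. Also $M_\epsilon=s'Ps'^{-1}$, which commutes with $s_\ell$. The relation $(s't')^3=s'^2$ gives
\[
t's't's'=s't'^{-1},\qquad t'^{-1}s'^{-1}t'^{-1}s'=s'^{-1}t's'^2.
\]
Using these identities and $Pt'=t'P$, we find
\[
\psi(\epsilon)=t's't's'\,P\,s'^{-1}t'^{-1}s'\,s_\ell^2\,\be
=s'Ps'^{-1}\,t's^2\,\be=\epsilon .
\]
Suppose $\epsilon\notin\Lambda$, and choose $k\ge1$ with $y=\pi^k\epsilon\in\Lambda\setminus\pi\Lambda$. By \eqref{frob},
\[
y=\psi(y)\equiv y^m=\pi^{k(m-1)}y\equiv0\pmod{\pi\Lambda},
\]
a contradiction. So every such $M_\epsilon$ has entries in $\mathcal O$, and therefore so does $s't's'^{-1}$. This matrix and $t'$ generate the finite group $\rho(G')$, which proves the first assertion. The second follows by applying the first to each prime different from $\ell$.
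\end{proof}

We say that $y\in V$ has \emph{mean zero} if $\Pi y=y$ and $\sum_{a\in I_\ell}g_ay=0$. The vector $\be-g_a^{-1}\be$ has mean zero for every $a\in I_\ell$.

\begin{proposition}\label{large}
If $\ell$ is odd, then for all $a\in I_\ell$ and all simple $Z$ we have
\[
|x_Z-\sigma_a(x_Z)|\le\sqrt{8r/(\ell-1)}.
\]
\end{proposition}

\begin{proof}
We may assume that $\ell\mid N$. Put $y=\be-g_a^{-1}\be$, so that $w-\sigma_a(w)=s's_\ell y$ and $\|y\|^2\le2$. We have
\[
\|\Pi(w-\sigma_a(w))\|^2=\|\Pi s_\ell y\|^2=\frac1{N_\ell}\sum_{j\in\ZZ/N_\ell}\langle t_\ell^js_\ell y,s_\ell y\rangle .
\]
By \eqref{bruhat}, the terms with $j$ prime to $\ell$ sum to zero. The remaining terms contribute at most $2/\ell$. This proves the estimate when $Z$ is not $\ell$-twisted.

Now let $Z$ be $\ell$-twisted. The subgroup of $I_\ell$ fixing $K$ has index at most $r$, and $g_hw=w$ for $h$ in this subgroup. Since $g_ht_\ell g_h^{-1}=t_\ell^{h^2}$, the permutations underlying these $g_h$ move $Z$ to at least $(\ell-1)/2r$ distinct objects. As $w$ is a unit vector, $x_Z^2\le2r/(\ell-1)$. The same bound holds for $\sigma_a(x_Z)^2$ by Lemma~\ref{basic}(b).
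\end{proof}

\section{Ramified primes that do not divide the dimension}\label{sec ramified}

In this section $\ell$ is a prime that does not divide $D$ and ramifies in $K$ with index $e\ge2$. We show that inertia at $\ell$ changes $x_W$ by a bounded factor when $W$ is $\ell$-twisted, and that it changes every $x_Z$ by a bounded combination of such numbers $x_W$.

By Lemma~\ref{basic}(d), $e\mid\ell-1$. So $\ell$ is odd and $I_\ell$ is cyclic. Fix a generator of $I_\ell$, and let $\sigma$ and $g$ be the corresponding automorphism and signed permutation matrix. Let $F$ be the subfield of $\QQ(\zeta_\ell)$ of degree $e$, and write $\Tr=\Tr_{F/\QQ}$. The Gaussian periods $\eta_i=\sigma^i(\eta_0)$, $i\in\ZZ/e$, form a $\ZZ$-basis of the ring of integers of $F$, and
\begin{equation}\label{periods}
\Tr(\eta_i)=-1,\qquad \Tr(\eta_i\bar\eta_j)=\ell\,\delta_{ij}-(\ell-1)/e .
\end{equation}

Put $c=s_\ell\be=\sum_Zc_ZZ$. Then
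\[
\sigma^i(c)=g^ic=s_\ell\, g^{-i}\be .
\]
By Lemma~\ref{basic}(c) these vectors depend only on $i\in\ZZ/e$ and are orthonormal. In particular $c_Z\in F$. Since $s_\ell=ss'^{-1}$, Proposition~\ref{integral}, (F1) and Lemma~\ref{basic}(d) show that
\begin{equation}\label{denominators}
\begin{gathered}
\text{the entries of $s_\ell$ are integral away from $\ell$,}\\
\text{and have valuation $>-1$ at every prime above $\ell$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{level}
\begin{enumerate}
\item[(a)] If $Z$ is $\ell$-twisted, then $\ell c_Z=\sum_in_{Z,i}\,\eta_i$ for integers $n_{Z,i}$ with $\sum_in_{Z,i}=0$.
\item[(b)] We have $N_\ell=\ell$.
\item[(c)] If $y$ has mean zero, then $\Pi s_\ell^{-1}\Pi s_\ell\, y=y/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will use twice the following observation. If $\ell^2$ divides the order of $\theta_Z$, then the orbit of $Z$ under the permutation underlying $g$ has at least $\ell(\ell-1)/2$ elements.

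(a) Let $b=\sum_{i\in\ZZ/e}g^i\be$. The coordinates of $s_\ell b$ are the rational numbers $\Tr(c_Z)$, and they are integers by \eqref{denominators}. Since $\|s_\ell b\|^2=e$, at most $e$ of them are nonzero. The vector $s_\ell b$ is fixed by $g$, and $e<\ell(\ell-1)/2$. Hence it is fixed by $t_\ell^\ell$.

Consider the integers $\alpha=\langle s_\ell b,b\rangle$ and $\beta=\|\Pi s_\ell b\|^2$. By \eqref{bruhat},
\[
\ell\beta=\sum_{j=0}^{\ell-1}\langle t_\ell^js_\ell b,s_\ell b\rangle=e+(\ell-1)\alpha .
\]
So $\alpha\equiv e\bmod\ell$, and $\alpha\le e$ by the Cauchy--Schwarz inequality. If $\alpha<e$, then $\alpha\le e-\ell<0$ and $\beta\le e-\ell+1\le0$. This is impossible, because $\beta=0$ forces $\alpha=0$. Thus $\alpha=e$, which means that $s_\ell b=b$. It follows that $\Tr(c_Z)=0$ for $\ell$-twisted $Z$. Since $\ell c_Z$ is an algebraic integer, (a) follows from \eqref{periods}.

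(b) If $Z$ is $\ell$-twisted and $c_Z\ne0$, then (a) and \eqref{periods} give $\Tr(c_Z\bar c_Z)=\frac1\ell\sum_in_{Z,i}^2\ge2/\ell$. On the other hand, $(1-\Pi)s_\ell b=0$, so
\[
\sum_{Z\ \ell\text{-twisted}}\Tr(c_Z\bar c_Z)=\sum_{i\in\ZZ/e}\big\|(1-\Pi)s_\ell(g^{-i}\be-b/e)\big\|^2\le e-1 .
\]
Hence the support of $c$ contains at most $(e-1)\ell/2<\ell(\ell-1)/2$ objects that are $\ell$-twisted. The support is stable under $g$, since $gc=\sigma(c)$. Therefore $t_\ell^\ell$ fixes $c$, and so it fixes $w=s'c$. No coordinate of $w$ vanishes, so $t_\ell^\ell=1$. Finally, $\ell\mid N$ because $\ell$ ramifies in $K$.

(c) By (b) we have $\Pi=\frac1\ell\sum_{j=0}^{\ell-1}t_\ell^j$. Substitute this for the middle factor. The term $j=0$ gives $y/\ell$, and the other terms sum to zero by \eqref{bruhat}.
\end{proof}

\begin{proposition}\label{antisym}
Let $W$ be $\ell$-twisted. Then for some $k\in\ZZ/e$ we have
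\[
x_W=\sum_{i\in\ZZ/e}q_i\,\eta_i,\qquad q_i\in\QQ(\zeta_{N'}),\qquad q_{k-i}=-q_i .
\]
In particular, $x_W$ has trace zero over $\QQ$.
\end{proposition}

\begin{proof}
Let $\zeta\ne1$ be the $\ell$-part of $\theta_W$. In this proof $Z$ runs over the simple objects with $\Pi_\zeta Z=Z$. Put
\[
A_{ij}=\sum_Z\sigma^i(c_Z)\,\overline{\sigma^j(c_Z)}=\langle\Pi_\zeta s_\ell g^{-i}\be,\ s_\ell g^{-j}\be\rangle .
\]
Expand $\Pi_\zeta=\frac1\ell\sum_m\zeta^{-m}t_\ell^m$, and use \eqref{bruhat} together with $g^js_\ell=s_\ell g^{-j}$. This gives
\[
\ell A_{ij}=\delta_{ij}+\sum_{m\in I_\ell}\zeta^{-m}\langle s_\ell\, g_{-m}\,g^{-i-j}\be,\be\rangle ,
\]
and the sum on the right depends only on $i+j$. By Lemma~\ref{level}(a) and \eqref{periods},
\begin{equation}\label{coeff}
n_{Z,\mu}=\Tr(c_Z\bar\eta_\mu)=\sum_i\sigma^i(c_Z)\,\bar\eta_{\mu+i}.
\end{equation}
Consequently the Gram matrix $Q_{\mu\nu}=\sum_Zn_{Z,\mu}n_{Z,\nu}$ has the form
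\[
Q_{\mu\nu}=\sum_{i,j}A_{ij}\,\bar\eta_{\mu+i}\,\eta_{\nu+j}=\delta_{\mu\nu}+u(\mu+\nu)
\]
for some function $u$ on $\ZZ/e$. Since $Q$ is an integer matrix, $u$ takes integer values.

We claim that $\hat u(\chi)=\sum_\mu u(\mu)\chi(\mu)$ has absolute value at most $1$ for every character $\chi$ of $\ZZ/e$. The rows of $Q$ sum to zero, so $\hat u(1)=-1$. If $\chi\ne\bar\chi$, then $Q$ has eigenvalues $1\pm|\hat u(\chi)|$ on the span of $\chi$ and $\bar\chi$, and the claim follows from $Q\ge0$.

It remains to treat $\chi(\mu)=(-1)^\mu$ for even $e$. Here $Q\chi=(1+\hat u(\chi))\chi$, so $\hat u(\chi)\ge-1$. The vector $y=\sum_i(-1)^ig^{-i}\be$ has mean zero, and $\|y\|^2=e$. The quadratic Gauss sum has absolute value $\sqrt\ell$, so \eqref{coeff} gives
\[
e\,(1+\hat u(\chi))=\sum_Z\Big|\sum_\mu(-1)^\mu n_{Z,\mu}\Big|^2=\ell\,\|\Pi_\zeta s_\ell y\|^2 .
\]
As $gs_\ell y=-s_\ell y$, the last norm does not change when $\zeta$ is replaced by $\zeta^{a^2}$, $a\in I_\ell$. By Lemma~\ref{level}(c),
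\[
\|\Pi_\zeta s_\ell y\|^2\le\frac2{\ell-1}\,\|(1-\Pi)s_\ell y\|^2=\frac{2e}\ell .
\]
Hence $\hat u(\chi)\le1$, and the claim is proved.

Parseval's identity now gives $\sum_\mu u(\mu)^2\le1$. Since $\sum_\mu u(\mu)=-1$, the function $u$ equals $-1$ at one point $k$ and vanishes elsewhere. Thus $Q$ is the identity minus the permutation matrix of $\mu\mapsto k-\mu$. Each vector $(n_{Z,\mu})_\mu$ lies in the image of the Gram matrix $Q$, so $n_{Z,k-\mu}=-n_{Z,\mu}$.

Finally, $\Pi_\zeta w=s'\Pi_\zeta c$. So $x_W=\sum_Zs'_{WZ}\,c_Z$ with $s'_{WZ}\in\QQ(\zeta_{N'})$, which is of the required form. Since $\sum_iq_i=0$, we have $\sum_{i\in\ZZ/e}\sigma^i(x_W)=0$.
\end{proof}

For $e\ge4$, the next proof follows Schmidt's treatment of non-degenerate norm form equations \cite{Sch}. It uses the following theorem \cite{Ev}. Given a number field and nonzero coefficients $\beta_i$ in it, the equation $\sum_i\beta_iu_i=0$ has, up to scaling, only finitely many solutions in units $u_i$ of that field for which no proper nonempty subsum vanishes.

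\begin{proposition}\label{ratios}
For $\ell$-twisted $W$ and $a\in I_\ell$, the quotient $\sigma_a(x_W)/x_W$ lies in a finite set that depends only on $\ell$ and $K$. If $e\le3$, it lies in a finite set that depends only on $\ell$.
\end{proposition}

\begin{proof}
Call an element $\sum_iq_i\eta_i$, with $q_i\in\QQ(\zeta_{N'})$, \emph{$k$-odd} if $q_{k-i}=-q_i$ for all $i$. If $e\le3$, a $k$-odd element has the form $q(\eta_i-\eta_j)$ with $q$ fixed by $I_\ell$. This proves the second assertion.

For the first, we begin by showing that a nonzero $k$-odd element $z$ satisfies
\begin{equation}\label{half}
v(z)\in(0,\tfrac12]+\ZZ ,
\end{equation}
where $v$ is a valuation of $\overline\QQ$ above $\ell$. Write
\[
z=\frac1e\sum_\chi\hat q(\chi)\,\mathfrak g(\chi),\qquad
\hat q(\chi)=\sum_iq_i\,\bar\chi(i),\qquad \mathfrak g(\chi)=\sum_i\chi(i)\,\eta_i .
\]
We have $\hat q(\bar\chi)=-\chi(k)\hat q(\chi)$, and in particular $\hat q(1)=0$. The numbers $\hat q(\chi)$ lie in a field unramified at $\ell$, so the nonzero ones have integer valuations. By Stickelberger's theorem \cite[Proposition 6.13]{W}, the Gauss sums $\mathfrak g(\chi)$ with $\chi\ne1$ have the distinct valuations $1/e,\dots,(e-1)/e$. Moreover $v(\mathfrak g(\chi))+v(\mathfrak g(\bar\chi))=1$. Hence $v(z)$ is the least valuation of a term in the sum. Comparing the terms for $\chi$ and $\bar\chi$, we see that the least one has $v(\mathfrak g(\chi))\le\frac12$. This proves \eqref{half}.

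Now fix $\ell$ and $K$. Suppose there is an infinite sequence of numbers $x=x_W$, possibly from different categories, for which the tuples $(\sigma^i(x)/x)_{i\in\ZZ/e}$ are pairwise distinct. After passing to a subsequence, we may assume the following: the index $k$, the period $\eta_0$ and the restriction of $\sigma$ to $KF$ do not vary, and each quotient $\sigma^i(x)/x$ is either constant or never repeats a value. The indices $i$ for which it is constant form a proper subgroup $H$ of $\ZZ/e$. The quotient $\sigma^i(x)/\sigma^j(x)$ never repeats a value unless $i-j\in H$.

Let $(\eta_\mu^*)$ be the basis of $F$ dual to $(\eta_\mu)$ under the trace form, and put $\beta_\mu=\eta^*_\mu+\eta^*_{k-\mu}\ne0$. An element $z$ of $F\cdot\QQ(\zeta_{N'})$ is $k$-odd if and only if
\begin{equation}\label{uniteq}
\sum_{i\in\ZZ/e}\sigma^i(\beta_\mu)\,\sigma^i(z)=0\qquad\text{for all }\mu .
\end{equation}
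Take $z=x$ and divide by $x$. By Lemma~\ref{basic}(b), we obtain equations in units of $KF$. Split each of them into minimal vanishing subsums. By the theorem quoted above, for all but finitely many members of the sequence each minimal subsum is supported on a single coset of $H$. For such an $x$, the sum in \eqref{uniteq} vanishes on each coset of $H$ separately. Therefore $xy$ is $k$-odd for every $y$ in the fixed field $F^H$.

The field $F^H$ has degree $d\ge2$ and is totally ramified at $\ell$. So \eqref{half} implies that $v(x)+\frac1d\ZZ$ is contained in $(0,\frac12]+\ZZ$, which is impossible.
\end{proof}

\begin{proposition}\label{differences}
Let $Z$ be any simple object and let $a\in I_\ell$. Then
\[
\ell(\ell-1)\big(x_Z-\sigma_a(x_Z)\big)
\]
is a sum of at most $4\ell^4$ terms $\pm x_W$, where each $W$ is $\ell$-twisted and $\theta_W$ has the same prime-to-$\ell$ part as $\theta_Z$.
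\end{proposition}

\begin{proof}
The vector $y=s'(\be-g_a^{-1}\be)$ has mean zero, and $s_\ell y=w-\sigma_a(w)=(1-g_a)w$. By Lemma~\ref{level}(c), $\Pi s_\ell^{-1}(1-\Pi)s_\ell y=(1-1/\ell)y$. Applying $\ell^2s_\ell$ gives
\[
\ell(\ell-1)\big(w-\sigma_a(w)\big)=Jw,\qquad J=\ell^2\,s_\ell\Pi s_\ell^{-1}\,(1-\Pi)(1-g_a).
\]
The matrix $s_\ell\Pi s_\ell^{-1}$ has entries in $\QQ(\zeta_\ell)$. It is fixed by $\sigma$, because $\sigma(s_\ell)=s_\ell g^{-1}$ and $g$ commutes with $\Pi$. So it is rational. By \eqref{denominators} and the unitarity of $s_\ell$, the matrix $J$ has integer entries. Its operator norm is at most $2\ell^2$, so the absolute values of the entries in any row sum to at most $4\ell^4$. Finally, $J\Pi=0$ and $J$ commutes with $t'$.
\end{proof}

\section{Rank-finiteness for tame fusion categories}\label{sec finite}

We now carry out Landau's argument for a sequence of categories. Fix a nonprincipal ultrafilter on the positive integers. Limits and the words ``almost all'' refer to this ultrafilter, and a sequence is called \emph{constant} if it takes the same value for almost all $n$. Let $\TT$ be the $\QQ$-vector space of algebraic numbers of trace zero.

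Let $\C_n$ be spherical fusion categories of bounded rank, with dimension fields $K_n$. Suppose that $\Gal(K_n/\QQ)$ is generated by elements $\tau_{n,1},\dots,\tau_{n,h}$, where $\tau_{n,j}$ lies in the inertia group of a prime $\ell_{n,j}$. Suppose also that each index $j$ is of one of two kinds.
\begin{enumerate}
\item[(L)] The primes $\ell_{n,j}$ tend to infinity.
\item[(G)] The sequence $\ell_{n,j}$ is constant, with value $\ell_j$. For almost all $n$, this prime ramifies in $K_n$ and does not divide $\dim(\C_n)$. Moreover, either its ramification index is at most $3$ for almost all $n$, or the sequence $K_n$ is constant.
\end{enumerate}
The degrees of the fields $K_n$ are bounded. So for almost all $n$ we may identify $\Gal(K_n/\QQ)$ with one finite abelian group $\Gamma$, in such a way that $\tau_{n,j}$ is a fixed element $\tau_j$.

\begin{proposition}\label{dichotomy}
Let $Z=(Z_n)$ be a sequence of simple objects $Z_n\in\Z(\C_n)$, and let $x=(x_{Z_n})$. Then either $x$ is constant or $\lim x\in\TT$.
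\end{proposition}

\begin{proof}
All the numbers $x_{Z_n}$ and their conjugates lie in $[-1,1]$, so the limits below exist. Let $T(Z)$ be the set of indices $j$ of kind (G) such that $Z_n$ is $\ell_j$-twisted for almost all $n$. We use descending induction on $T(Z)$.

Assume that $x$ is not constant. If $\lim\gamma(x)\ne0$ for all $\gamma\in\Gamma$, then for almost all $n$ the algebraic integers $1/x_{Z_n}$ have bounded degree and bounded conjugates. There are finitely many such numbers, so $x$ would be constant. Hence $\lim\gamma_0(x)=0$ for some $\gamma_0\in\Gamma$.

By Lemma~\ref{basic}(b), each $\gamma(x)$ is, up to sign, the sequence attached to some $Z'$ with $T(Z')=T(Z)$. Let $\Gamma_0$ be the subgroup generated by the $\tau_j$ with $j\in T(Z)$. Proposition~\ref{ratios} shows that
\begin{equation}\label{zero}
\lim\gamma(x)=0\qquad\text{for all }\gamma\in\Gamma_0\gamma_0 .
\end{equation}
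We claim that
\begin{equation}\label{step}
\lim\gamma(x)-\lim\tau_j\gamma(x)\in\TT\qquad\text{for all }\gamma\in\Gamma\text{ and }j\notin T(Z).
\end{equation}
If $j$ is of kind (L), the difference is zero by Proposition~\ref{large}. Let $j$ be of kind (G). By Proposition~\ref{differences}, the difference is a rational linear combination of limits of sequences $(x_{W_n})$ with $T(W)\supset T(Z)\cup\{j\}$. By induction, each of these sequences is constant or has its limit in $\TT$. If it is constant, its value lies in $\TT$ by Proposition~\ref{antisym}. This proves \eqref{step}.

Since $\Gamma$ is abelian, the identity element is obtained from some element of $\Gamma_0\gamma_0$ by multiplying by generators $\tau_j$ with $j\notin T(Z)$. So \eqref{zero} and \eqref{step} give $\lim x\in\TT$.
\end{proof}

\begin{proposition}\label{constant}
The sequence $\FPdim(\C_n)$ is constant.
\end{proposition}

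\begin{proof}
For almost all $n$, the equation $\sum_ix_{E_i}=1$ of (F3) has the same number of terms. Each term is then a sequence as in Proposition~\ref{dichotomy}. Let $\alpha$ be the sum of the terms that are not constant, and suppose there is at least one. Then $\alpha$ is constant, because it equals $1$ minus the sum of the other terms. So the value of $\alpha$ equals its limit, and this lies in $\TT$ by Proposition~\ref{dichotomy}. But the value of $\alpha$ is a nonempty sum of totally positive numbers, so its trace is positive. This contradiction shows that all the terms are constant. One of them is $1/\FPdim(\C_n)$.
\end{proof}

\begin{theorem}\label{main fixed}
Let $r$ be a positive integer and $K$ a number field. Up to equivalence, there are finitely many tame fusion categories $\C$ of rank at most $r$ with $K_\C\subset K$.
\end{theorem}

\begin{proof}
Otherwise there are such categories $\C_n$ with $\FPdim(\C_n)\ge n$. Replacing them by their sphericalizations, we may assume that they are spherical of rank at most $2r$. The field $K$ has finitely many subfields, so the sequence $K_n$ is constant. Only finitely many primes ramify in this field, and the set of those that are good for $\C_n$ is constant as well. Choose generators of the Galois group from the inertia groups of these good primes. All indices are then of kind (G), and we have a contradiction with Proposition~\ref{constant}.
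\end{proof}

\begin{theorem}\label{main varying}
For every $r$ there is a number $B$ with the following property. Up to equivalence, there are finitely many fusion categories $\C$ of rank at most $r$ such that $\Gal(K_\C/\QQ)$ is generated by the inertia groups of the primes greater than $B$ and of the good primes with ramification index at most $3$.
\end{theorem}

\begin{proof}
Otherwise, for each $n$ there is a category $\C_n$ that satisfies the condition with $B=n$ and has $\FPdim(\C_n)\ge n$. Again we pass to sphericalizations. Choose at most $2r$ nontrivial generators $\tau_{n,j}$ from the inertia groups in question; their number is the same for almost all $n$. Each sequence of primes $\ell_{n,j}$ either tends to infinity or is constant. In the second case $\ell_{n,j}\le n$ for almost all $n$, so the prime is good and has index at most $3$. Thus every index is of kind (L) or (G), which contradicts Proposition~\ref{constant}.
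\end{proof}

For pseudo-unitary categories the hypotheses can be read off from the single number $\dim(\C)$. The reduction uses a description of the dimension field that goes back to \cite{GS}.

\begin{corollary}\label{pu}
For pseudo-unitary fusion categories, Theorems~\ref{main fixed} and~\ref{main varying} hold with $K_\C$ replaced by $\QQ(\dim(\C))$ throughout, including in the definition of tameness. In particular, for each $r$ there are finitely many pseudo-unitary fusion categories of rank at most $r$ such that $\QQ(\dim(\C))$ has prime degree and some prime ramified in this field does not divide $\dim(\C)$.
\end{corollary}

\begin{proof}
Give $\C$ its positive spherical structure, and let $\sigma$ be an automorphism of $\overline\QQ$ fixing $\dim(\C)$. We have $|\sigma(\dim X)|\le\dim X$ for every simple $X$, and the sums of the squares of the two sides agree. So $\sigma(\dim X)=\pm\dim X$. Then $\sigma$ fixes the dimension of every tensor product of objects $X\otimes X^*$. By positivity, it fixes the dimension of each simple summand of such a product. Hence the adjoint subcategory satisfies $K_{\C_{\mathrm{ad}}}\subset\QQ(\dim(\C))$.

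We also have $\dim(\C)=u\dim(\C_{\mathrm{ad}})$, where $u\le r$ is the order of the universal grading group. So the two fields coincide, and a prime that does not divide $\dim(\C)$ does not divide $\dim(\C_{\mathrm{ad}})$. Applying the theorems to $\C_{\mathrm{ad}}$ bounds $\dim(\C_{\mathrm{ad}})$, and hence $\dim(\C)$.

In a Galois field of prime degree, the inertia group of any ramified prime is the whole Galois group. If a prime greater than $B$ ramifies, we apply Theorem~\ref{main varying}. Otherwise the field belongs to a finite list by Hermite's theorem. The ramified prime that does not divide the dimension is odd by Lemma~\ref{basic}(d), so Theorem~\ref{main fixed} applies.
\end{proof}

\begin{remark}
The case $K=\QQ$ of Corollary~\ref{pu} is the weakly integral case of \cite{ENO}. The theorem on unit equations is used only for ramification indices greater than $3$, so Theorem~\ref{main varying} does not depend on it.
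\end{remark}

\begin{remark}\label{limit}
By Theorem~\ref{main fixed}, an infinite family of fusion categories with fixed rank and fixed dimension field would have an infinite subfamily of the following kind: for one subfield $F\ne\QQ$, every odd prime ramified in $F$ divides every global dimension. Our argument does not exclude such a family. For example, consider the near-group rings $X^2=\sum_{g\in\ZZ/5}g+5kX$ with $5k^2+4$ a square. Their Frobenius--Perron dimensions generate $\QQ(\sqrt5)$, and the dimension of the ring is divisible by $5$. One of the inverse formal codegrees tends to $1/5$, which does not have trace zero. It would be interesting to find a substitute for Proposition~\ref{dichotomy} at ramified primes that divide the dimension. We also do not know whether the field can be allowed to vary in Theorem~\ref{main fixed} when there are ramification indices greater than $3$.
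\end{remark}

\end{document}
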